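\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of universality for oriented cycles in randomly perturbed digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Balogh, Krueger, Piga, and Treglown proved that a digraph of linear minimum semi-degree, together with a linear number of random edges, asymptotically almost surely contains all oriented cycles of all lengths at once. We give a short proof that uses only the Chernoff bound. The cycle is placed greedily, with a few errors, and each error is removed by exchanging two edges. We also give a short proof of their minimum total degree theorem. Finally, we show that for minimum semi-degree $\alpha n$, with $\alpha$ small and fixed, $O(n\log\frac1\alpha)$ random edges suffice, which is the optimal order.
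\end{abstract}

\maketitle

\section{Introduction}

Large degrees force Hamilton cycles, as Dirac~\cite{D} showed in 1952, and so does enough randomness. In a digraph one can ask for more, by prescribing the direction of each edge of the cycle. Write $\delta^0(D)$ for the \emph{minimum semi-degree} of a digraph $D$, the least in- or outdegree of a vertex, and $\delta(D)$ for its \emph{minimum total degree}, the least sum of the two. By a theorem of Ghouila-Houri~\cite{GH}, an $n$-vertex digraph with $\delta^0(D)\ge n/2$ has a consistently oriented Hamilton cycle. For large $n$, the condition $\delta^0(D)\ge n/2+1$ gives all orientations~\cite{dkmot,dm}. In the \emph{binomial random digraph} $D(n,p)$, each ordered pair of distinct vertices of $[n]$ is an edge independently with probability $p$. Here the sharp threshold for each orientation was found by Montgomery~\cite{mont}, and it has order $\log n/n$.

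Bohman, Frieze, and Martin~\cite{bfm} discovered that much less is needed when the two assumptions are combined. If $\delta^0(D_0)\ge\alpha n$ and $C$ is large in terms of $\alpha$, then the \emph{randomly perturbed digraph} $D_0\cup D(n,C/n)$ has a consistently oriented Hamilton cycle \emph{asymptotically almost surely (a.a.s.)}, meaning with probability $1-o(1)$ as $n\to\infty$. Krivelevich, Kwan, and Sudakov~\cite{kks1} obtained consistently oriented cycles of all lengths. The subject of this paper is the following extension to all orientations.

\begin{theorem}[Araujo, Balogh, Krueger, Piga, and Treglown~\cite{abkpt}]\label{thm:semi}
Each $\alpha>0$ has a constant $C=C(\alpha)$ with the following property. Whenever $D_0$ is a digraph on $[n]$ with $\delta^0(D_0)\ge\alpha n$, a.a.s.\ all oriented cycles of lengths $2,\dots,n$ are contained in $D_0\cup D(n,C/n)$.
\end{theorem}

The same authors showed that a total degree condition is enough, provided that almost spanning cycles with few changes of direction are excluded.

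\begin{theorem}[Araujo, Balogh, Krueger, Piga, and Treglown~\cite{abkpt}]\label{thm:total}
Each pair $\alpha,\eta>0$ has a constant $C=C(\alpha,\eta)$ with the following property. Whenever $D_0$ is a digraph on $[n]$ with $\delta(D_0)\ge2\alpha n$, a.a.s.\ all oriented cycles of lengths $2,\dots,n$ in which at most $(1-\eta)n$ vertices have indegree $1$ are contained in $D_0\cup D(n,C/n)$.
\end{theorem}

The proofs in~\cite{abkpt} pass to a bidirected random model by a coupling of McDiarmid~\cite{McD}. They then construct local absorbers and assemble them along Montgomery's robustly matchable bipartite graph~\cite{monty}. Krueger and Staudinger~\cite{ks} recently proved a rainbow strengthening of Theorem~\ref{thm:semi}. They avoid the coupling, but use the same bipartite graph and more elaborate gadgets.

We prove both theorems without these tools, quoting nothing but the Chernoff bound. The core of our proof of Theorem~\ref{thm:semi} is a single exchange of two edges (Lemma~\ref{lem:repair}). The same lemma also improves the constant. The proof in~\cite{abkpt} gives $C$ of order $\alpha^{-4}$, and its authors expected the truth to be $\log\frac1\alpha$, as it is for undirected graphs~\cite{hmmmp,my}. We confirm this for fixed $\alpha$.

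\begin{theorem}\label{thm:log}
Theorem~\ref{thm:semi} holds with $C(\alpha)=(6+o(1))\log\frac1\alpha$, where $o(1)$ tends to $0$ as $\alpha\to0$.
\end{theorem}

Only the factor $6$ can be improved. Indeed, let $D_0$ be the complete bipartite digraph with classes of sizes $\alpha n$ and $(1-\alpha)n$, where $\alpha<1/2$. A.a.s.\ about $(1-\alpha)e^{-C}n$ vertices of the larger class have outdegree $0$ in $D(n,C/n)$. On a consistently oriented Hamilton cycle they are followed by distinct vertices of the smaller class, so $C\ge\log\frac{1-\alpha}{\alpha}$ is necessary.

\smallskip

{\bf\noindent Notation.}
Digraphs have no loops and at most one edge in each direction between two vertices; \emph{oriented graphs} have at most one edge between two vertices. The cycle of length $2$ is a pair of opposite edges. The sets $N^+(v)$ and $N^-(v)$ are always the out- and in-neighborhood of $v$ \emph{in $D_0$}. For adjacent vertices $a,b$ of an oriented graph $H$, put $\sigma(ab):=+$ if their edge points from $a$ to $b$, and $\sigma(ab):=-$ if it points from $b$ to $a$.

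A \emph{placement} of $H$ is any injection $\phi\colon V(H)\to[n]$. Given a digraph $D$ on $[n]$, an edge $a\to b$ of $H$ is \emph{present} if $\phi(a)\to\phi(b)$ is an edge of $D$, and \emph{missing} otherwise. If $D\supseteq D_0$, then the edge between $a$ and $b$ is present whenever $\phi(b)\in N^{\sigma(ab)}(\phi(a))$. A random placement is \emph{uniform} if all placements are equally likely.

We assume that $\alpha\le1$ and that $n$ is large in terms of $\alpha$. An event is \emph{very likely} if it fails with probability at most $e^{-cn}$, where $c>0$ depends only on $\alpha$. An intersection of polynomially many such events, with a common $c$, is again very likely.

\smallskip

Section~\ref{sec:overview} describes the argument and its sources. Sections~\ref{sec:prob}--\ref{sec:semiproof} contain the complete proof of Theorem~\ref{thm:semi}. Theorem~\ref{thm:total} is proved in Sections~\ref{sec:total} and~\ref{sec:totalproof}, and Theorem~\ref{thm:log} in Section~\ref{sec:log}. We close with two questions in Section~\ref{sec:conc}.

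\section{Overview of the proof of Theorem~\ref{thm:semi}}\label{sec:overview}

As in~\cite{abkpt}, we treat one oriented cycle $\cC$ at a time and finish with a union bound. Any exponentially small failure probability will do, since taking several independent copies of the random digraph multiplies the exponent.

\subsection{Exchanging two edges}
Place the vertices of $\cC$ one after another, following a random edge when possible and jumping to a random unused vertex otherwise. Few edges end up missing, and by symmetry the placement is uniform.

Next to some missing edge there is a present edge, placed on $x\to y$, say. We look for another present edge, placed on $z\to w$, such that each of the two can be attached in the position of the other using edges of $D_0$. This asks four consecutive vertices of $\cC$ to lie in four given neighborhoods of $D_0$. A uniform placement achieves that at linearly many places along $\cC$. Exchanging the two edges removes a missing edge and creates none. All other vertices keep their roles, so the orientation of $\cC$ causes no difficulty.

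\subsection{Relation to earlier work}
Krivelevich, Kwan, and Sudakov~\cite{kks2} exploited the fact that a structure found in the random edges is uniformly placed relative to the dense graph. B\"ottcher, Montgomery, Parczyk, and Person~\cite{bmpp} completed such a structure by letting unused vertices take over the roles of used ones; see also~\cite{bhkmpp}. The argument closest to ours is that of Morawski and Petrova~\cite{mp}, who embed a fixed oriented tree in this way.

A tree can be grown one leaf at a time. In a cycle, a vertex must be attached to two others, and these may have no common neighbor in $D_0$. Our main observation is that moving an edge instead of a vertex removes this obstacle, and needs neither an almost spanning path nor further random edges.

\section{Probabilistic ingredients}\label{sec:prob}

The first lemma is the standard boosting argument.

\begin{lemma}\label{lem:boost}
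Let $c,C_0>0$ be constants and $p\le C_0/n$. Let $\cF$ be a family of oriented cycles of length at most $n$, each of which is contained in $D_0\cup D(n,p)$ with probability at least $1-e^{-cn}$. If $C:=\lceil1/c\rceil C_0$, then $D_0\cup D(n,C/n)$ a.a.s.\ contains all members of $\cF$.
\end{lemma}

\begin{proof}
We may couple $D(n,C/n)$ so that it contains $\lceil1/c\rceil$ independent copies of $D(n,p)$. A given member of $\cF$ is then absent with probability at most $e^{-n}$. Up to isomorphism, $|\cF|<2^{n+1}$.
\end{proof}

We need just one fact about uniform placements.

\begin{lemma}\label{lem:sample}
Let $0<\beta\le1$ and $m\le\beta n/8$, and let $\phi$ be a uniform placement of $H$. Let $Q_1,\dots,Q_m\subseteq V(H)$ be disjoint sets of size at most $4$, and give each vertex $u$ in these sets a list $L(u)\subseteq[n]$ of size at least $\beta n$. With probability at least $1-\exp(-\beta^4m/128)$, at least $\beta^4m/32$ of the sets $Q_i$ satisfy $\phi(u)\in L(u)$ for all $u\in Q_i$.
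\end{lemma}

\begin{proof}
Reveal the images one at a time, set by set. At most $4m\le\beta n/2$ values are ever taken, so each vertex lands in its list with conditional probability at least $\beta/2$. The number of successful sets therefore stochastically dominates a binomial variable with mean $\mu:=\beta^4m/16$. By the Chernoff bound~\cite[Theorem~2.1]{jlr}, it is below $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{proof}

\begin{lemma}[Greedy placement]\label{lem:greedy}
Let $\cC=(u_1,\dots,u_k)$ be an oriented cycle with $3\le k\le n$, and let $t\in[n]$. One can generate $R\sim D(n,p)$ together with a uniform placement $\phi$ of $\cC$ so that, with probability at least $1-2^ne^{-pt^2}$, at most $2t$ edges of $\cC$ are missing in $R$.
\end{lemma}

\begin{proof}
Choose $\phi(u_1)$ uniformly. In step $i=1,\dots,k-1$, reveal the edges of $R$ that join $\phi(u_i)$ to the $n-i$ unused vertices and have the direction of $u_iu_{i+1}$. Choose $\phi(u_{i+1})$ uniformly among the neighbors found. If there are none, say that the step \emph{fails}, and choose $\phi(u_{i+1})$ uniformly among all unused vertices.

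No pair of vertices is examined twice. Hence, given the earlier steps, $\phi(u_{i+1})$ is uniform on the unused vertices by symmetry, and step $i$ fails with probability $(1-p)^{n-i}$. In particular $\phi$ is uniform. The probability that some $t$ of the steps $i\le n-t$ all fail is at most $2^n(1-p)^{t^2}\le2^ne^{-pt^2}$. These steps account for all but at most $t$ edges of $\cC$, the closing edge $u_ku_1$ being one of the exceptions.
\end{proof}

\section{The semi-degree repair lemma}\label{sec:semi}

In this section $\delta^0(D_0)\ge\alpha n$. The following definition records what is needed to exchange two edges.

\begin{definition}[Flexible placement]\label{def:flex}
A \emph{frame} in an oriented graph $H$ is a path $(c',c,d,d')$ whose middle edge points from $c$ to $d$. A \emph{request} is a quadruple $(x,y,A,B)$, where $x,y\in[n]$ and each of $A,B$ is an in- or out-neighborhood in $D_0$. Under a placement $\phi$, the frame \emph{serves} the request if
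\begin{equation}\label{eq:serve}
\phi(c')\in N^{\sigma(cc')}(x),\qquad \phi(c)\in A,\qquad \phi(d)\in B,\qquad \phi(d')\in N^{\sigma(dd')}(y).
\end{equation}
We call $\phi$ \emph{$r$-flexible} if every request is served by at least $r$ vertex-disjoint frames.
\end{definition}

Every path on four vertices, read in the appropriate direction, is a frame.

\begin{lemma}\label{lem:flex}
If $H$ contains $m\le\alpha n/8$ vertex-disjoint frames, then a uniform placement of $H$ is $(\alpha^4m/32)$-flexible with probability at least $1-4n^4\exp(-\alpha^4m/128)$.
\end{lemma}

\begin{proof}
For each of the at most $4n^4$ requests, apply Lemma~\ref{lem:sample} with $\beta=\alpha$ and the lists in~\eqref{eq:serve}.
\end{proof}

\begin{lemma}[Repair lemma]\label{lem:repair}
Let $D\supseteq D_0$ be a digraph on $[n]$ and let $s$ be a positive integer. If an oriented cycle $\cC$ has a $6s$-flexible placement $\phi$ with at most $s$ edges missing in $D$, then $D$ contains $\cC$.
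\end{lemma}

\begin{proof}
Starting from $\phi$, we make a sequence of exchanges. Each changes four images and reduces the number of missing edges. Suppose that the current placement $\psi$ still has a missing edge, so that at most $s-1$ exchanges have been made.

Since $\cC$ contains $6s$ disjoint frames, it has more than $s$ edges, and so some edge is present. Hence there is a frame $(a',a,b,b')$ whose middle edge is present and which has a missing outer edge. Consider the request given by
\[
x:=\psi(a),\qquad y:=\psi(b),\qquad A:=N^{\sigma(a'a)}(\psi(a')),\qquad B:=N^{\sigma(b'b)}(\psi(b')).
\]
Take $6s$ disjoint frames that serve it under $\phi$. At most $4(s-1)$ of them contain a vertex where $\psi$ and $\phi$ differ, at most $4$ meet $\{a',a,b,b'\}$, and at most $s$ have an edge that is missing under $\psi$. Let $(c',c,d,d')$ be one of the remaining frames, and put $z:=\psi(c)$ and $w:=\psi(d)$. Change the images as follows:
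\[
\begin{array}{l|cccc|cccc}
 & a'&a&b&b' & c'&c&d&d'\\ \hline
\text{before} & \psi(a')&x&y&\psi(b') & \psi(c')&z&w&\psi(d')\\
\text{after}  & \psi(a')&z&w&\psi(b') & \psi(c')&x&y&\psi(d')
\end{array}
\]
Only the six edges of the two frames are affected. The two middle edges remain present, because $x\to y$ and $z\to w$ are edges of $D$. The four conditions in~\eqref{eq:serve} say that the four outer edges now lie on edges of $D_0$. So all six edges are present, and the number of missing edges has dropped.
\end{proof}

\section{Proof of Theorem~\ref{thm:semi}}\label{sec:semiproof}

A short cycle needs only one random edge.

\begin{lemma}\label{lem:short}
Let $\delta^0(D_0)\ge\alpha n$. An oriented cycle $\cC=(u_1,\dots,u_k)$ with $2\le k\le\alpha n/2$ is contained in $D_0\cup D(n,p)$ with probability at least $1-\exp(-p\alpha^2n^2/4)$.
\end{lemma}

\begin{proof}
It suffices to find $\alpha^2n^2/4$ ordered pairs, each of which yields a copy of $\cC$ when added to $D_0$. For $k=2$, reverse the edges of $D_0$. For $k\ge3$, embed the path $(u_1,\dots,u_{k-2})$ greedily in $D_0$. Each of $u_{k-1}$ and $u_k$ then has at least $\alpha n/2+2$ unused candidate images that attach it correctly to this path in $D_0$. Every choice of two distinct candidates gives a suitable pair.
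\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Put $m:=\lfloor\alpha n/8\rfloor$, $t:=\lfloor\alpha^5n/4000\rfloor$ and $p:=n/t^2$. Then $pn$ is bounded in terms of $\alpha$, and $\alpha^4m/32\ge12t$. By Lemma~\ref{lem:boost}, it suffices to show that each oriented cycle $\cC$ of length $k\le n$ is very likely to be contained in $D_0\cup D(n,p)$.

If $k\le\alpha n/2$, this is Lemma~\ref{lem:short}. Otherwise $\cC$ contains $m$ disjoint frames. Take the uniform placement $\phi$ from Lemma~\ref{lem:greedy}. With probability at least $1-(2/e)^n$ it has at most $2t$ missing edges, and by Lemma~\ref{lem:flex} it is very likely to be $12t$-flexible. When both events occur, Lemma~\ref{lem:repair} with $s=2t$ gives a copy of $\cC$.
\end{proof}

\section{The total degree repair lemma}\label{sec:total}

Now assume only that $\delta(D_0)\ge2\alpha n$. A vertex may have no outgoing, or no incoming, edges in $D_0$, so we must control which vertices are used where. We confine the missing edges to one short subpath of the cycle, and refill this subpath two vertices at a time. The vertices that are displaced move to sources, sinks or isolated vertices. The sets $V^\pm$ below and the steps of length two are taken from~\cite[Section~6]{abkpt}, and the displacement is the vertex switching of~\cite{bmpp,mp}.

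For $*\in\{+,-\}$, let $V^*:=\{v\in[n]:|N^*(v)|\ge\alpha n/2\}$. Then $V^+\cup V^-=[n]$. Also $|V^*|\ge\alpha n/2$, because
\[
\alpha n^2\le|E(D_0)|\le|V^*|\,n+\alpha n^2/2 .
\]
A \emph{target} is one of the sets $V^*$, or a set $N^*(v)$ with $v\in V^*$. There are at most $2n+2$ targets, and each has size at least $\alpha n/2$.

\begin{definition}[Switchable placement]\label{def:switch}
Let $\phi$ be a placement of $H$. A vertex $x\in[n]$ \emph{can replace} $a\in V(H)$ if $\phi(b)\in N^{\sigma(ab)}(x)$ for every neighbor $b$ of $a$ in $H$. We call $\phi$ \emph{$r$-switchable} if for every $x\in[n]$ and every target $A$ there are at least $r$ vertices $a$, with pairwise disjoint closed neighborhoods in $H$, such that $\phi(a)\in A$ and $x$ can replace $a$.
\end{definition}

Here the closed neighborhood of $a$ consists of $a$ and its neighbors in either direction. A digraph is \emph{$t$-pseudorandom} if it has an edge from $X$ to $Y$ for all disjoint vertex sets $X,Y$ of size $t$.

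\begin{lemma}[Repair lemma]\label{lem:repair2}
Let $D\supseteq D_0$ be a $t$-pseudorandom digraph on $[n]$. Let $H$ consist of an oriented cycle and isolated vertices, and let $\phi$ be a $14t$-switchable placement of $H$. Suppose that all missing edges lie on a path $(g_0,\dots,g_{2s+1})$ of $H$ with $1\le s<3t$, and that
\[
\phi(g_0)\in V^{\sigma(g_0g_1)}\qquad\text{and}\qquad\phi(g_{2s+1})\in V^{\sigma(g_{2s+1}g_{2s})}.
\]
Then $D$ contains $H$.
\end{lemma}

\begin{proof}
We modify $\phi$ in rounds $i=1,\dots,s$. Round $i$ changes the images of $g_{2i-1}$, $g_{2i}$ and two vertices off the path. Before round $i$, the current placement $\psi$ will satisfy the following condition, which holds for $i=1$ by assumption:
\begin{equation}\label{eq:inv}
\text{all missing edges lie on }(g_{2i-2},\dots,g_{2s+1}),\quad\text{and}\quad\psi(g_{2i-2})\in V^{\sigma(g_{2i-2}g_{2i-1})}.
\end{equation}
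Put $x:=\psi(g_{2i-1})$ and $y:=\psi(g_{2i})$, and define targets
\[
A:=N^{\sigma(g_{2i-2}g_{2i-1})}(\psi(g_{2i-2})),\qquad
B:=\begin{cases}V^{\sigma(g_{2i}g_{2i+1})}&\text{if }i<s,\\ N^{\sigma(g_{2s+1}g_{2s})}(\phi(g_{2s+1}))&\text{if }i=s.\end{cases}
\]
Let $Z$ consist of $g_0,\dots,g_{2s+1}$ and all vertices whose image has been changed so far. Then $|Z|\le12t$. Definition~\ref{def:switch}, applied to $x$ and $A$, gives a set $I$ of $t$ vertices whose closed neighborhoods avoid $Z$. Applied to $y$ and $B$, it gives a set $J$ of $t$ vertices whose closed neighborhoods avoid $Z\cup I$. On all these closed neighborhoods, $\psi=\phi$.

As $D$ is $t$-pseudorandom, there are $a\in I$ and $b\in J$ such that $D$ has an edge between $\psi(a)$ and $\psi(b)$ in the direction of $g_{2i-1}g_{2i}$. Swap the images of $g_{2i-1}$ and $a$, and swap those of $g_{2i}$ and $b$. No neighbor of $a$ or $b$ has moved, and $x$ and $y$ can replace $a$ and $b$ respectively, so all edges at $a$ and $b$ are present. The edge $g_{2i-2}g_{2i-1}$ is present by the choice of $A$, and $g_{2i-1}g_{2i}$ by the choice of $a$ and $b$. Finally, $g_{2i}$ is now placed in $B$. For $i<s$ this gives~\eqref{eq:inv} for the next round. For $i=s$ it makes the last edge $g_{2s}g_{2s+1}$ present.
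\end{proof}

\section{Proof of Theorem~\ref{thm:total}}\label{sec:totalproof}

To confine the missing edges we use the depth-first search argument of Ben-Eliezer, Krivelevich, and Sudakov~\cite{bks}, which works for any orientation.

\begin{lemma}\label{lem:dfs}
An $n$-vertex $t$-pseudorandom digraph contains every oriented path $P=(w_1,\dots,w_\ell)$ with $\ell\le n-3t$.
\end{lemma}

\begin{proof}
We maintain a partition of the vertices into a copy of an initial segment of $P$ and three sets $S^+$, $S^-$ and $U$, with no edges from $S^+$ to $U$ and none from $U$ to $S^-$. At the start, $U$ contains all vertices. If the copy is empty, we move any vertex of $U$ into it. If it ends at a vertex $x$ playing the role of $w_i$, with $i<\ell$, we extend it by a vertex of $U$ if possible, and otherwise move $x$ to $S^{\sigma(w_iw_{i+1})}$.

Each vertex moves at most twice, so eventually the copy is complete or $|U|=t$. But $|U|=t$ would force $|S^+|,|S^-|<t$, leaving more than $n-3t\ge\ell$ vertices on the copy, which is impossible.
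\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Replacing $\alpha$ and $\eta$ by their minimum, we may assume that $\eta=\alpha$. Put $t:=\lfloor\alpha^5n/10^6\rfloor$ and $p:=2n/t^2$, and let $R\sim D(n,p)$. Then $R$ fails to be $t$-pseudorandom with probability at most $4^n(1-p)^{t^2}\le(4/e^2)^n$. Fix an oriented cycle $\cC=(u_1,\dots,u_k)$ with at most $(1-\alpha)n$ vertices of indegree $1$. By Lemma~\ref{lem:boost}, it suffices to show that $D_0\cup R$ is very likely to contain $\cC$.

In each of the two cases below we specify an oriented graph $H$ on at most $n$ vertices and a path $P\subseteq H$ on at most $n-3t$ vertices. Given $R$, we choose $\phi$ uniformly among the placements of $H$ that embed $P$ in $R$, or among all placements if there are none. Since the distribution of $R$ is invariant under permutations of $[n]$, the placement $\phi$ is uniform. By Lemma~\ref{lem:dfs}, it is very likely to embed $P$ in $R$.

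\smallskip

\textbf{Case 1:} $2\le k\le n/2$. Let $H=P=(w_1,\dots,w_{n-3t})$ be the path whose edge directions repeat those of $\cC$ periodically. Each subpath $(w_i,\dots,w_{i+k-1})$ becomes a copy of $\cC$ when an edge of the appropriate direction is added between its ends. There are at least $n/4$ such pairs of ends, and each meets at most two others, so we can choose $\lfloor\alpha n/12\rfloor$ disjoint pairs.

Reveal their images pair by pair. At any time at most $\alpha n/6$ values are taken, and these meet at most $\alpha n^2/3$ of the at least $\alpha n^2$ edges of $D_0$. So each pair lands on an edge of $D_0$ of the required direction with conditional probability at least $\alpha/2$. It is very likely that some pair does, and then $\cC\subseteq D_0\cup R$ provided that $\phi$ embeds $P$.

\smallskip

\textbf{Case 2:} $k>n/2$. Let $H$ be $\cC$ together with $n-k$ isolated vertices, and let $P:=(u_1,\dots,u_{k-3t})$. At least $\alpha n$ vertices of $H$ are isolated or are sources or sinks of $\cC$, and $\cC$ has as many sources as sinks. So for each $*\in\{+,-\}$, at least $\alpha n/2$ vertices $a$ satisfy $\sigma(ab)=*$ for all their neighbors $b$. Each vertex is within distance two of at most four others, so $m:=\lfloor\alpha n/16\rfloor$ of these vertices have pairwise disjoint closed neighborhoods.

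Given $x\in[n]$ and a target $A$, choose $*$ with $x\in V^*$. Apply Lemma~\ref{lem:sample} with $\beta=\alpha/2$ to the $m$ closed neighborhoods for this sign, giving each center the list $A$ and its neighbors the list $N^*(x)$. Since $\beta^4m/32\ge14t$, a union bound over $x$ and $A$ shows that $\phi$ is very likely to be $14t$-switchable.

Next apply Lemma~\ref{lem:sample} with $\beta=\alpha/2$ to three families of $t$ singletons: the first $t$ vertices of $P$, and the vertices of odd and of even index among its last $2t$. Writing $u_0:=u_k$, it is very likely that
\begin{itemize}
\item $\phi(u_i)\in V^{\sigma(u_iu_{i-1})}$ for some $i\in[t]$, and
\item $\phi(u_j)\in V^{\sigma(u_ju_{j+1})}$ for some $j$ of each parity with $k-5t<j\le k-3t$.
\end{itemize}
Choose the parity of $j$ so that the path $(u_j,\dots,u_k,u_1,\dots,u_i)$ has an even number of vertices. This number lies between $3t+2$ and $6t$, and the path contains every edge of $H$ outside $P$. Thus it is very likely that Lemma~\ref{lem:repair2} applies to $D_0\cup R$, which then contains $\cC$.
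\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

For the optimal order we need a better placement than the greedy one. It comes from two known results, which are used only in this section. As usual, $G(n,p)$ is the binomial random graph.

\begin{theorem}[Frieze~\cite{frieze}]\label{thm:frieze}
For every sufficiently large constant $C$, a.a.s.\ $G(n,C/n)$ contains a cycle on at least $(1-2Ce^{-C})n$ vertices.
\end{theorem}

\begin{lemma}[McDiarmid~\cite{McD}; see {\cite[Theorem~3.1]{mont}}]\label{lem:coupling}
The probability that $D(n,p)$ contains a given oriented graph is at least the probability that $G(n,p)$ contains its underlying graph.
\end{lemma}

We also cannot afford Lemma~\ref{lem:boost}. However, the repair lemma tolerates missing edges anywhere, so we may cut each cycle into paths of bounded length. The resulting forests have only polynomially many isomorphism types. A similar count is used by Ferber, Kronenberg, and Luh~\cite{fkl}.

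\begin{proof}[Proof of Theorem~\ref{thm:log}]
We may assume that $\alpha$ is small. Put $\eps:=\alpha^6/10^4$, and let $C>1$ satisfy $2Ce^{-C}=\eps$. Then $C=(6+o(1))\log\frac1\alpha$. Let $R\sim D(n,C/n)$. There are fewer than $2^{\alpha^2n/4+1}$ oriented cycles of length at most $\alpha^2n/4$, so by Lemma~\ref{lem:short}, a.a.s.\ $D_0\cup R$ contains all of them.

Put $m:=\lfloor\alpha^2n/16\rfloor$ and $L:=4\lceil1/\eps\rceil$. Let $\cF$ be the family of oriented graphs on at most $n$ vertices, up to isomorphism, that contain $m$ disjoint frames and whose components are paths on at most $L$ vertices. There are fewer than $2^L$ possible components, so $|\cF|\le(n+1)^{2^L}$.

For $F\in\cF$, let $X_F$ be the least number of edges missing in $R$ over all placements of $F$. Choose $\phi_F$ uniformly among the placements attaining this minimum. By symmetry $\phi_F$ is uniform, so by Lemma~\ref{lem:flex} it is very likely to be $(\alpha^4m/32)$-flexible.

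The forest $F$ is contained in an oriented path on $n$ vertices. By Theorem~\ref{thm:frieze} and Lemma~\ref{lem:coupling}, the first $\lceil(1-\eps)n\rceil$ vertices of this path can be embedded in $R$ with probability $1-o(1)$, uniformly in $F$. Hence $\mathbb{E}X_F\le\eps n+o(n)$. Changing the edges of $R$ at one vertex changes $X_F$ by at most $2$. The Azuma--Hoeffding inequality for the vertex exposure martingale~\cite[Section~2.4]{jlr} now shows that $X_F\le2\eps n$ is very likely.

As $|\cF|$ is polynomial in $n$, a.a.s.\ every $\phi_F$ is $(\alpha^4m/32)$-flexible and has at most $2\eps n$ missing edges. Assume that this holds, and let $\cC$ be an oriented cycle of length $k$ with $\alpha^2n/4<k\le n$. Delete $\lceil k/L\rceil\le\eps n$ edges to cut $\cC$ into paths on $L$ vertices and at most one shorter path. The resulting forest $F$ has $\lfloor k/4\rfloor\ge m$ disjoint frames, so it belongs to $\cF$. As a placement of $\cC$, the map $\phi_F$ is still $(\alpha^4m/32)$-flexible, and it has at most $s:=\lceil3\eps n\rceil$ missing edges. Since $6s\le\alpha^4m/32$, Lemma~\ref{lem:repair} shows that $D_0\cup R$ contains $\cC$.
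\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that the best constant in Theorem~\ref{thm:semi} lies between $(1-o(1))\log\frac1\alpha$ and $(6+o(1))\log\frac1\alpha$. Is the lower bound the truth? For undirected Hamilton cycles, the sharp threshold in the sparse regime was recently determined by Ma and Yan~\cite{my}.

The question in~\cite{abkpt} also allows $\alpha$ to tend to $0$ with $n$, as in the undirected result of Hahn-Klimroth, Maesaka, Mogge, Mohr, and Parczyk~\cite{hmmmp}. Our proof of Theorem~\ref{thm:log} does not cover that range in general, since the number of forests grows quickly with $1/\alpha$. Does $C=O(\log\frac1\alpha)$ suffice for every function $\alpha=\alpha(n)$ tending to $0$?

\end{document}
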